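\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cx}{\mathcal X}
\newcommand{\cm}{\mathcal M}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Equivalence of Bounds for
Calder\'on--Zygmund Operators on Non-homogeneous Metric Measure Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B25, 30L99.
\endgraf{\it Key words and phrases.} Upper doubling, doubling ball,
Calder\'on--Zygmund operator, weak type $(1,1)$, good-$\lambda$ inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
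\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Let $T$ be a Calder\'on--Zygmund operator on an
upper doubling, geometrically doubling metric measure space. Hyt\"onen, Liu,
Yang and Yang proved, for measures without atoms, that three properties of $T$
are equivalent: boundedness on $L^2(\mu)$, boundedness on $L^p(\mu)$ for one
$p\in(1,\infty)$, and weak type $(1,1)$. We give a short proof in which both
non-trivial implications come from one local estimate and the $5r$-covering
theorem. It uses no Calder\'on--Zygmund or Whitney decomposition, no dyadic
cubes and no sharp maximal function. Atoms are allowed, and one further
paragraph replaces geometric doubling by separability. The bounds for the
maximal truncated operator follow from the same estimate.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

On a space of homogeneous type \cite{cw}, the basic mapping properties of
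singular integrals rest on the Calder\'on--Zygmund decomposition, and hence on
the doubling of the measure. Nazarov, Treil and Volberg \cite{ntv} discovered
that these properties survive when doubling is replaced by a growth bound
$\mu(B(x,r))\le Cr^\kappa$. Hyt\"onen \cite{h} later found a class of spaces
covering both situations. In that class, Hyt\"onen, Liu, Yang and Yang
\cite{hlyy} showed that $L^2$ boundedness, $L^p$ boundedness and weak type
$(1,1)$ are equivalent for Calder\'on--Zygmund operators. Our purpose is to
give a simpler proof of their theorem.

We begin with the setting. Throughout, $(\cx,d)$ is a separable metric space,
$\mu$ is a nonnegative Borel measure on it, and
$B(x,r)\equiv\{y\in\cx:\ d(x,y)<r\}$.

\begin{defn}\label{d1.1}
The space $(\cx,d,\mu)$ is {\it upper doubling} if there are a constant
$C_\lambda$ and a function $\lambda:\cx\times(0,\infty)\to(0,\infty)$,
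non-decreasing in its second variable, with
\begin{equation}\label{1.1}
\mu(B(x,r))\le\lambda(x,r)\le C_\lambda\lambda(x,r/2)
\qquad(x\in\cx,\ r>0).
\end{equation}
\end{defn}

\begin{rem}\label{r1.1}
As in \cite{hlyy}, we also assume that
\begin{equation}\label{1.2}
\lambda(x,r)\le C\lambda(y,r)\qquad\text{whenever }d(x,y)\le r.
\end{equation}
This can always be arranged by decreasing $\lambda$; see
\cite[Proposition 1.3]{hyy}.
\end{rem}

\begin{defn}\label{d1.2}
The space $(\cx,d)$ is {\it geometrically doubling} if, for some integer
$N_0$, each ball is covered by at most $N_0$ balls of half its radius.
\end{defn}

Write $L^\infty_b(\mu)$ for the bounded measurable functions with bounded
support.

\begin{defn}\label{d1.3}
A complex function $K$ on $\{(x,y):\ x\ne y\}$ is a {\it standard kernel} if,
for some $C>0$ and $\tau\in(0,1]$,
\begin{equation}\label{1.3}
|K(x,y)|\le\frac{C}{\lambda(x,d(x,y))}
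\end{equation}
and, whenever $d(x,y)\ge2d(x,z)$,
\begin{equation}\label{1.4}
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|
\le\Big[\frac{d(x,z)}{d(x,y)}\Big]^\tau\frac{C}{\lambda(x,d(x,y))}.
\end{equation}
A {\it Calder\'on--Zygmund operator} with kernel $K$ is a linear map $T$ from
$L^\infty_b(\mu)$ to measurable functions such that
$Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x\notin\supp f$.
\end{defn}

The truncations of $T$ and its maximal operator are
$$T_rf(x)\equiv\int_{d(x,y)>r}K(x,y)f(y)\,d\mu(y),\qquad
T^\sharp f(x)\equiv\sup_{r>0}|T_rf(x)|.$$
For a complex Borel measure $\nu$, we define $T_r\nu$ and $T^\sharp\nu$ by
writing $d\nu$ for $f\,d\mu$.

The following is \cite[Theorem 1.1]{hlyy}, without the hypothesis made there
that $\mu(\{x\})=0$ for all $x$.

\begin{thm}\label{t1.1}
Let $(\cx,d,\mu)$ be upper doubling and geometrically doubling. For a
Calder\'on--Zygmund operator $T$, the following are equivalent:
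\begin{itemize}
\item[\rm(i)] $T$ is bounded on $L^2(\mu)$;
\item[\rm(ii)] $T$ is bounded on $L^p(\mu)$ for some $p\in(1,\infty)$;
\item[\rm(iii)] $T$ is bounded from $L^1(\mu)$ to $L^{1,\infty}(\mu)$.
\end{itemize}
When they hold, $T$ is bounded on $L^p(\mu)$ for every $p\in(1,\infty)$.
\end{thm}

As usual, it suffices to prove each bound on $L^\infty_b(\mu)$. The operator
then extends by density, and the extensions agree, because
$f1_{B(x_0,n)\cap\{|f|\le n\}}\to f$ in every $L^p(\mu)$, $p<\infty$, that
contains $f$. We also recover \cite[Corollary 1.1]{hlyy}.

\begin{cor}\label{c1.1}
If $T$ satisfies the conditions of Theorem \ref{t1.1}, then $T^\sharp$ is
bounded on $L^p(\mu)$ for every $p\in(1,\infty)$, and
$\|T^\sharp\nu\|_{L^{1,\infty}(\mu)}\le C\|\nu\|$ for every complex Borel
measure $\nu$, where $\|\nu\|$ is the total variation.
\end{cor}

The paper is arranged as follows. Section \ref{s2} contains a covering lemma,
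two facts about doubling balls, and the local estimate. The latter says that
$Tf$ is close to the number $T_rf(x)$ on most of a doubling ball centered at
$x$. In Section \ref{s3} we apply it to the transpose of $T$ and obtain
(ii) $\Rightarrow$ (iii). In Section \ref{s4} we apply it to $T$ and obtain
(iii) $\Rightarrow$ (i); Remark \ref{r4.1} then removes geometric doubling.
Corollary \ref{c1.1} is proved in Section \ref{s5}. Beyond general measure
theory, we quote only the $5r$-covering theorem and the Marcinkiewicz theorem,
the latter only for the Hardy--Littlewood maximal operator.

We know of two earlier routes to (iii) in this setting. The one in
\cite{hlyy}, following \cite{ntv}, first treats sums of point masses and then
passes to functions by a Whitney covering. The one of Bui and Duong \cite{bd},
following Tolsa \cite{t01}, constructs a non-doubling Calder\'on--Zygmund
decomposition. (Stockdale's simplification \cite{s} of the first route uses
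doubling.) For the converse, \cite{hlyy} bounds the truncations by repeated
interpolation and duality, takes a weak limit, and compares that limit with
$T$ by means of random dyadic cubes. Other endpoint characterizations, for $T$
in \cite{hmy} and for $T^\sharp$ with rougher kernels in \cite{lmy}, go through
the space RBMO or sharp maximal functions. Here all these constructions are
replaced by two inequalities between level sets, \eqref{3.1} and \eqref{4.1}.

Several ingredients are borrowed. Lemma \ref{l2.2} is a version of
\cite[Lemmas 3.2 and 3.3]{h} and of the basic estimate in \cite{t01}. Lemma
\ref{l2.3} is a distributional form of the argument for Cotlar's inequality in
\cite{ntv,hlyy}, which \cite{ntv} traces to David and Mattila \cite{dm}. Testing
the transpose on a subset of a level set also occurs in \cite{ntv}, and our
proof of \eqref{3.1} imitates the covering proof of Carleson's embedding
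theorem \cite{ho}. The good-$\lambda$ method is due to Burkholder and Gundy
\cite{bg}, and to Coifman and Fefferman \cite{cf} for singular integrals. Its
non-doubling versions in \cite[Theorem 2.22]{t14} and \cite{z} concern
$T^\sharp$ and use Whitney decompositions. Stopping at doubling balls and then
applying the $5r$-covering theorem appears in the proof of the John--Nirenberg
inequality in \cite{h} and of the sharp function estimate in \cite{bd}. What we
believe to be new is the use of \eqref{3.1} and an absorption in place of any
decomposition of $f$, and the short stopping argument that gives \eqref{4.1}
for $T$ itself.

We close with some notation. We write $a\ls b$ for $a\le Cb$, where $C$ may
depend on the constants in the definitions above, on the exponents, and on the
assumed bound for $T$. If $B=B(x,r)$, then $\rho B\equiv B(x,\rho r)$. We
abbreviate $\|f\|_{L^p(\mu)}$ to $\|f\|_p$, and use Borel representatives of all
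functions. Since $\mu$ is finite on bounded sets, the measure of a Borel set is
the supremum over its bounded closed subsets and the infimum over its open
supersets \cite[2.2.2]{f}.

\section{Preliminaries}\label{s2}

The $5r$-covering theorem \cite[Theorem 1.2]{he} states that any family of
balls with bounded radii has a disjoint subfamily $\{B_i\}$ such that the balls
$5B_i$ cover the union of the family. By separability, the subfamily is
countable. We use the theorem only in the following form.

\begin{lem}\label{l2.1}
Let $\nu$ and $\sigma$ be nonnegative Borel measures and $E$ a Borel set. If
each $x\in E$ lies in a ball $B_x$ with $\nu(E\cap5B_x)\le\sigma(B_x)$, then
$\nu(E)\le\sigma(\cx)$.
\end{lem}

\begin{proof}
Let $V_n$ be the union of those $B_x$ whose radius is at most $n$. Applying the
covering theorem to them, we get
$$\nu(E\cap V_n)\le\sum_i\nu(E\cap5B_i)\le\sum_i\sigma(B_i)\le\sigma(\cx).$$
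Now let $n\to\infty$.
\end{proof}

With the convention $0/0=0$, put
$$\cm f(x)\equiv\sup_{B\ni x}\frac1{\mu(5B)}\int_B|f|\,d\mu.$$
The set $\{\cm f>s\}$ is open, and Lemma \ref{l2.1}, with $\nu=\mu$ and
$d\sigma=s^{-1}|f|\,d\mu$, gives
\begin{equation}\label{2.1}
\mu(\{\cm f>s\})\le s^{-1}\|f\|_1.
\end{equation}
Since $\cm f\le\|f\|_\infty$, the Marcinkiewicz theorem shows that $\cm$ is
bounded on $L^p(\mu)$ for $p\in(1,\infty)$.

Let $\beta\equiv2\max\{C_\lambda,N_0\}^6$, and call a ball $B$ {\it doubling}
if $\mu(50B)\le\beta\mu(B)$.

\begin{lem}\label{l2.2}
{\rm(i)} Given $x\in\cx$ and $r>0$, let $B_j\equiv B(x,50^jr)$ and
$\theta_j\equiv\mu(B_j)/\lambda(x,50^jr)$. There is a least $k\ge0$ such that
$B_k$ is doubling, and $\sum_{j=0}^{k+2}\theta_j\le4$. We denote this ball
$B_k$ by $B^*(x,r)$.

{\rm(ii)} Almost every $x\in\cx$ is the center of doubling balls of arbitrarily
small radius.
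\end{lem}

\begin{proof}
(i) By \eqref{1.1}, $\theta_j\le1$ and
$\lambda(x,50t)\le C_\lambda^6\lambda(x,t)$. So $\theta_{j+1}>2\theta_j$
whenever $B_j$ is not doubling. This cannot happen for all $j$, so $k$ exists,
and $\sum_{j=0}^k\theta_j\le2\theta_k\le2$. The remaining two terms are at
most $1$ each.

(ii) Fix $x_0\in\cx$ and $m\ge1$. Let $S$ consist of those $x\in B(x_0,1)$ for
which no $B(x,50^{-j})$ with $j\ge m$ is doubling. It suffices to show that $S$
is null. For $x\in S$ and $n>m$,
$$\mu(B(x,50^{-n}))\le\beta^{m-n}\mu(B(x_0,2)).$$
Cover $B(x_0,1)$ by at most $N_0^{6n+1}$ balls of radius $2^{-6n-1}$. If one of
them contains a point $x\in S$, it lies in $B(x,50^{-n})$. Thus $S$ is
contained in an open set of measure at most
$N_0^{6n+1}\beta^{m-n}\mu(B(x_0,2))$, which tends to $0$ as $n\to\infty$.
\end{proof}

We come to the local estimate.

\begin{lem}\label{l2.3}
Let $p\in[1,\infty)$, and let $T$ be a Calder\'on--Zygmund operator bounded
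from $L^p(\mu)$ to $L^{p,\infty}(\mu)$. There is a constant $C_1$ with the
following property. If $f\in L^\infty_b(\mu)$, $x\in\cx$, $a,r,s>0$,
$\cm(|f|^p)(x)\le a^p$ and $B\equiv B^*(x,r)$, then
\begin{equation}\label{2.2}
\int_{10B\setminus B(x,r)}|K(x,y)f(y)|\,d\mu(y)\le C_1a
\end{equation}
and
\begin{equation}\label{2.3}
\mu(\{z\in5B:\ |Tf(z)-T_rf(x)|>s\})\le C_1(a/s)^p\mu(B).
\end{equation}
\end{lem}

\begin{proof}
We keep the notation of Lemma \ref{l2.2}(i), so that $B=B_k$. H\"older's
inequality gives $\cm f(x)\le a$. Hence, for every $j\ge0$,
$$I_j\equiv\int_{B_{j+1}\setminus B_j}\frac{|f(y)|}{\lambda(x,d(x,y))}\,d\mu(y)
\le\frac{a\mu(B_{j+2})}{\lambda(x,50^jr)}\ls a\theta_{j+2}\le a.$$
By \eqref{1.3}, the integral in \eqref{2.2} is $\ls\sum_{j=0}^kI_j$, and this is
$\ls a$ by Lemma \ref{l2.2}(i). For $z\in5B$, \eqref{1.4} gives
$$\int_{\cx\setminus10B}|K(z,y)-K(x,y)||f(y)|\,d\mu(y)
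\ls\sum_{j\ge k}50^{(k-j)\tau}I_j\ls a.$$
These two bounds show that $T(f1_{\cx\setminus10B})(z)$ differs from $T_rf(x)$
by at most a constant $c$ times $a$, for almost every $z\in5B$. For such $z$,
$$|Tf(z)-T_rf(x)|\le|T(f1_{10B})(z)|+ca.$$
If $s\ge2ca$, the weak type bound now shows that the left side of \eqref{2.3}
is
$$\ls s^{-p}\int_{10B}|f|^p\,d\mu\le(a/s)^p\mu(50B)\le\beta(a/s)^p\mu(B).$$
If $s<2ca$, then \eqref{2.3} follows from $\mu(5B)\le\beta\mu(B)$.
\end{proof}

\section{Proof of Theorem \ref{t1.1}, Part I}\label{s3}

Here we prove (ii) $\Rightarrow$ (iii).

\begin{thm}\label{t3.1}
A Calder\'on--Zygmund operator $T$ that is bounded on $L^p(\mu)$ for some
$p\in(1,\infty)$ is bounded from $L^1(\mu)$ to $L^{1,\infty}(\mu)$.
\end{thm}

\begin{proof}
Let $q\equiv p/(p-1)$. The transpose $T^t$, defined by
$\int h\,Tf\,d\mu=\int f\,T^th\,d\mu$, is bounded on $L^q(\mu)$. It is a
Calder\'on--Zygmund operator with kernel $K(y,x)$. Indeed, this kernel is
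standard by \eqref{1.2}, and the integral formula for $T^th$ follows from
Fubini's theorem on taking $f$ supported at a positive distance from $\supp h$.

Let $f\in L^\infty_b(\mu)$ and $d\nu\equiv|f|\,d\mu$. By homogeneity, we need
only show that $\mu(\{|Tf|>1\})\ls\|\nu\|$. By \eqref{2.1} and Chebyshev's
inequality, the set where $\cm f>1$ or $|f|>1$ has measure at most $2\|\nu\|$.
It therefore suffices to prove $\mu(F)\ls\|\nu\|$ for every nonempty bounded
closed set
$$F\subseteq\{|Tf|>1,\ \cm f\le1,\ |f|\le1\}.$$
Put $h\equiv1_F\overline{Tf}/|Tf|$ and $g\equiv T^th$, choosing the
representative of $g$ that is given by the kernel at every point outside $F$.
We claim that, for some constant $s_0$,
\begin{equation}\label{3.1}
\nu(\{|g|>2s\})\le(2\beta+1)\,\mu(\{|g|>s\})\qquad(s\ge s_0).
\end{equation}

Let $U\equiv\{|g|>s\}$. On $F$ we have $\nu\le\mu$, so the part of
$\{|g|>2s\}$ inside $F$ contributes at most $\mu(U)$. Now suppose that
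$y\notin F$ and $|g(y)|>2s$. Set $r\equiv\frac12\dist(y,F)$ and
$B\equiv B^*(y,r)$. Then $g(y)=(T^t)_rh(y)$. Applying \eqref{2.3} to $T^t$ and
$h$, with exponent $q$ and $a=1$, we get
$$\mu(B\setminus U)\le C_1s^{-q}\mu(B)\le\tfrac12\mu(B)
\qquad\text{for }s\ge s_0\equiv(2C_1)^{1/q}.$$
The ball $5B$ meets $F$, where $\cm f\le1$. Therefore
$$\nu(5B)\le\mu(25B)\le\beta\mu(B)\le2\beta\mu(B\cap U).$$
By Lemma \ref{l2.1}, the set of all such $y$ has $\nu$-measure at most
$2\beta\mu(U)$. This proves \eqref{3.1}.

Since $\|g\|_q^q\ls\|h\|_q^q=\mu(F)$, the right side of \eqref{3.1} is
$\ls s^{-q}\mu(F)$. Hence, for any $A\ge s_0$,
\begin{align*}
\mu(F)\le\int h\,Tf\,d\mu=\int fg\,d\mu\le\int|g|\,d\nu
&=2\int_0^\infty\nu(\{|g|>2s\})\,ds\\
&\le2A\|\nu\|+CA^{1-q}\mu(F).
\end{align*}
Choose $A$ so that $CA^{1-q}\le\frac12$. As $\mu(F)<\infty$, we conclude that
$\mu(F)\le4A\|\nu\|$.
\end{proof}

\section{Proof of Theorem \ref{t1.1}, Part II}\label{s4}

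The next theorem contains (iii) $\Rightarrow$ (i).

\begin{thm}\label{t4.1}
A Calder\'on--Zygmund operator $T$ that is bounded from $L^1(\mu)$ to
$L^{1,\infty}(\mu)$ is bounded on $L^p(\mu)$ for every $p\in(1,\infty)$.
\end{thm}

\begin{proof}
Let $C_1$ be the constant of Lemma \ref{l2.3} for the exponent $1$, and let
$0<\gamma\le\gamma_0\equiv1/(2C_1)$. We claim that, for
$f\in L^\infty_b(\mu)$ and $s>0$,
\begin{equation}\label{4.1}
\mu(\{|Tf|>4s,\ \cm f\le\gamma s\})\le2C_1\gamma\,\mu(\{|Tf|>s\}).
\end{equation}
By homogeneity we may take $s=1$. Let $E$ be the set on the left, and let $U$
be any open set containing $\{|Tf|>1\}$. By Lemma \ref{l2.2}(ii), after
removing a null set from $E$, each $x\in E$ is the center of a doubling ball
$B(x,\rho)\subseteq U$.

Fix such $x$ and $\rho$. Let $r$ be the first of the numbers
$\rho,2\rho,4\rho,\dots$ for which $|T_rf(x)|\le3$. It exists because $f$ has
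bounded support. Put
$$B\equiv B^*(x,r),\qquad Z\equiv\{z\in5B:\ |Tf(z)-T_rf(x)|>1\}.$$
By \eqref{2.3}, $\mu(Z)\le C_1\gamma\mu(B)\le\frac12\mu(B)$. Since $|Tf|>4$ on
$E$, we have $E\cap5B\subseteq Z$.

We also have $B\setminus Z\subseteq U$. If $r=\rho$, this holds because
$B=B(x,\rho)$. If $r>\rho$, then $|T_{r/2}f(x)|>3$, and \eqref{2.2} at radius
$r/2$ gives $|T_rf(x)|>3-C_1\gamma>2$. Thus $|Tf|>1$ on $B\setminus Z$, as
required. It follows that $\mu(B)\le2\mu(B\cap U)$, and so
$$\mu(E\cap5B)\le\mu(Z)\le2C_1\gamma\,\mu(B\cap U).$$
Lemma \ref{l2.1} gives $\mu(E)\le2C_1\gamma\mu(U)$. Taking the infimum over
$U$ proves \eqref{4.1}.

Now let $p\in(1,\infty)$ and
$J_N\equiv\int_0^Nps^{p-1}\mu(\{|Tf|>s\})\,ds$. The weak type bound makes $J_N$
finite. By \eqref{4.1},
$$J_N\le J_{4N}=4^p\int_0^Nps^{p-1}\mu(\{|Tf|>4s\})\,ds
\le2C_1\gamma4^pJ_N+(4/\gamma)^p\|\cm f\|_p^p.$$
Choose $\gamma$ so that $2C_1\gamma4^p\le\frac12$, and let $N\to\infty$. This
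yields $\|Tf\|_p\ls\|\cm f\|_p\ls\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Clearly (i) implies (ii). Theorem \ref{t3.1} shows that (ii) implies (iii), and
Theorem \ref{t4.1} shows that (iii) implies (i) and the last assertion.
\end{proof}

\begin{rem}\label{r4.1}
Theorem \ref{t1.1} holds on every separable upper doubling space. Geometric
doubling was used only in Lemma \ref{l2.2}(ii), and that statement only to
choose $\rho$ above. To do without it, take $\beta\equiv2C_\lambda^6$ and add
the condition $|f|\le\gamma s$ on the left of \eqref{4.1}. This merely adds
$(4/\gamma)^p\|f\|_p^p$ to the bound for $J_N$.

Again let $s=1$. The stopping argument works at $x\in E$ if $x$ is the center
of arbitrarily small doubling balls. It also works if $|T_\rho f(x)|>3$ for
some $\rho$, since we may start from that $\rho$ and the case $r=\rho$ does not
arise. Every other point of $E$ belongs, for some $\delta=50^{-m}$, to the
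Borel set
$$E_\delta\equiv\{x\in E:\ |T_\delta f(x)|\le3\text{ and no }
B(x,50^{-j}\delta),\ j\ge0,\text{ is doubling}\}.$$
We show that $E_\delta$ is null when $\gamma$ is below a fixed constant. For
$x\in E_\delta$, use \eqref{2.2} with $r=50^{-j}\delta$ and let $j\to\infty$ to
obtain
$$\int_{0<d(x,y)\le\delta}|K(x,y)f(y)|\,d\mu(y)\le\tfrac12.$$
Let $G\subseteq E_\delta$ be closed, of diameter less than $\delta/2$, and let
$G_\varepsilon$ be its open $\varepsilon$-neighborhood, where
$\varepsilon<\delta/2$. Almost everywhere on $G$ we have
$|T(f1_{\cx\setminus G_\varepsilon})|\le|T_\delta f|+\frac12\le\frac72$, and
hence $|T(f1_{G_\varepsilon})|>\frac12$. By the weak type bound,
$$\mu(G)\le C\lim_{\varepsilon\to0}\int_{G_\varepsilon}|f|\,d\mu
=C\int_G|f|\,d\mu\le C\gamma\mu(G).$$
Thus $\mu(G)=0$ if $C\gamma<1$. Separability and inner regularity now give
$\mu(E_\delta)=0$.
\end{rem}

\section{Proof of Corollary \ref{c1.1}}\label{s5}

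\begin{proof}[Proof of Corollary \ref{c1.1}]
By Theorem \ref{t1.1}, $T$ is of weak type $(1,1)$ and bounded on every
$L^p(\mu)$, $p\in(1,\infty)$. Let $f\in L^\infty_b(\mu)$, $s>0$ and
$U\equiv\{|Tf|>s\}$. Suppose that $T^\sharp f(x)>2s$ and
$\cm f(x)\le\gamma_0s$, with $\gamma_0$ as in Section \ref{s4}. Choose $r$ with
$|T_rf(x)|>2s$. By \eqref{2.3}, the ball $B\equiv B^*(x,r)$ satisfies
$\mu(B\setminus U)\le\frac12\mu(B)$, so $\mu(5B)\le2\beta\mu(B\cap U)$. Lemma
\ref{l2.1} therefore gives
\begin{equation}\label{5.1}
\mu(\{T^\sharp f>2s\})\le2\beta\mu(\{|Tf|>s\})+\mu(\{\cm f>\gamma_0s\}).
\end{equation}
This proves both bounds for functions in $L^\infty_b(\mu)$.

Next let $\eta$ be a complex Borel measure whose support $S$ is bounded and
$\mu$-null. Define $T\eta(x)\equiv\int K(x,y)\,d\eta(y)$ for $x\notin S$, and
define $\cm\eta$ by writing $d|\eta|$ for $|f|\,d\mu$. The proof of Theorem
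\ref{t3.1} applies with $\nu\equiv|\eta|$. Indeed, it suffices to consider
bounded closed sets $F\subseteq\{|T\eta|>1,\ \cm\eta\le1\}$ at a positive
distance from $S$. For these, $\nu(F)=0$, and
$\int h\,T\eta\,d\mu=\int g\,d\eta$ by Fubini's theorem. Hence
$\|T\eta\|_{L^{1,\infty}(\mu)}\ls\|\eta\|$. The restriction of $\eta$ to a ball
is a measure of the same kind, so the proofs of Lemma \ref{l2.3}, for $p=1$,
and of \eqref{5.1} remain valid with $d\eta$ in place of $f\,d\mu$. We obtain
$\|T^\sharp\eta\|_{L^{1,\infty}(\mu)}\ls\|\eta\|$.

It remains to pass to limits. By the Lebesgue decomposition and inner
regularity, any complex Borel measure $\nu$ is a limit in total variation of
measures $\nu_n=f_n\mu+\eta_n$, with $f_n$ and $\eta_n$ as above. Note that
$\|\nu_n\|=\|f_n\|_1+\|\eta_n\|$. Since $K(x,\cdot)$ is bounded outside
$B(x,r)$, we have $T_r\nu_n(x)\to T_r\nu(x)$. Thus
$T^\sharp\nu\le\liminf_nT^\sharp\nu_n$, and Fatou's lemma gives the weak type
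bound.

The same argument extends the $L^p(\mu)$ bound, once we know that
$K(x,\cdot)1_{\cx\setminus B(x,r)}$ belongs to $L^{p/(p-1)}(\mu)$. This
function is bounded, and it lies in $L^{1,\infty}(\mu)$ because \eqref{1.1}
implies $\mu(\{y\ne x:\ \lambda(x,d(x,y))\le t\})\le C_\lambda t$ for all
$t>0$. So it belongs to $L^q(\mu)$ for every $q>1$.
\end{proof}

\end{document}
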